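\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\dd}{\,d}

\begin{document}
\title[Half-Scale Cone Restriction Estimates]
{A Short Proof of the Half-Scale Cone Restriction Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's restriction estimates for the cone under half-scale dimensional conditions. We run the induction on scales over a Morrey class of weights that is stable under narrow decoupling and Lorentz rescaling, so the narrow step needs neither pigeonholing nor wave packets. We also interpolate the broad estimates before converting them into linear ones. This makes the localized multilinear estimate of the original proof unnecessary, and it improves some of the exponents.
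\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $n\ge2$. The extension operator of the truncated cone in $\R^{n+1}$ is
\[
 Ef(x,t)=\int_{1\le|\xi|\le2}e^{i(x\cdot\xi+t|\xi|)}f(\xi)\dd\xi .
\]
We estimate $\norm{Ef}{L^p(B_R,H)}=(\int_{B_R}|Ef|^pH)^{1/p}$, where $B_R$ is any ball of radius $R\ge1$. The weight obeys the \emph{half-scale dimensional condition}
\begin{equation}\label{eq:weight}
 0\le H\le1,\qquad \int_{B(z,\rho)}H\le C_H\rho^m
 \quad(z\in\R^{n+1},\ 1\le\rho\le R^{1/2})
\end{equation}
for a real number $0\le m\le n-1$.

Du--Li--Wang--Zhang \cite{DLWZ} studied such weights for the paraboloid, using the version of the broad--narrow method \cite{BG} due to Du--Zhang \cite{DZ}. Harris \cite{HarrisDecay} had adapted that version to the cone. X.~Wang \cite{Wang} combined these techniques to prove Theorem~\ref{thm:main} below. The induction in \cite{Wang} concerns families of cubes with comparable local norms, and its narrow step takes several rounds of dyadic selection and two incidence counts. Each part of the theorem then has its own broad estimate. The one for part~(iii) uses wave packets, the bilinear theorems of Cho--Ham--Lee \cite{CHL} and Wolff \cite{Wolff}, and the multilinear restriction and Kakeya theorems \cite{BCT}.

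We keep the broad--narrow scheme and make two changes. First, we induct on the weighted inequality itself, but we impose the ball condition on a power of the weight. Decoupling then replaces a weight by other weights of the same class, and the narrow step reduces to H\"older's and Minkowski's inequalities and a change of variables. Second, we use the linear estimate of part~(i) with $k=n+1$ as a broad estimate for every $k$, and we interpolate it with the broad estimate of Ou--Wang \cite{OW}. The resulting bound contains both (ii) and (iii).

Apart from the Strichartz estimate, we quote three theorems: narrow decoupling, the Ou--Wang estimate, and Harris's multilinear refined Strichartz estimate. All three are also quoted without proof in \cite{Wang}. We make no direct use of the four theorems from \cite{CHL,Wolff,BCT}, and we do not need to know how any constant depends on transversality.

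Both changes have precedents. Carbery--Iliopoulou--Wang \cite{CIW} recast refined decoupling as an inequality involving a power of the weight, and mixed norms over cubes appear in Hickman's exposition \cite{Hickman} of \cite{DZ}. Weighted $L^2$ bounds are interpolated with broad estimates, within polynomial partitioning arguments, in \cite{DGOWWZ} and \cite[Section~3]{HarrisDecay}. In \cite{Wang} the corresponding interpolation uses the unweighted $L^2$ bound. Our Section~\ref{subsec:broad-strichartz} is a shortened form of \cite[Sections~5.2--5.3]{Wang} and contains no new idea.

\subsection{The main estimates}
Throughout the paper, $a_+=\max\{a,0\}$ and
\[
 u=\frac12-\frac1p .
\]
For an integer $3\le k\le n+1$, the exponents
\[
 r_k=\frac{2(k-1)}{k-3},\qquad q=\frac{2(n+1)}{n-1},\qquad
 \bar p_k=\frac{2(n+k+1)}{n+k-1}
\]
correspond to $u=\frac1{k-1}$, $u=\frac1{n+1}$, and $u=\bar u_k:=\frac1{n+k+1}$, respectively. Here $r_3=\infty$, and $\bar p_k<q<r_{n+1}\le r_k$. Put
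\[
\begin{aligned}
 A_k(u)&=\frac1{2k}+\frac m{2(n+1)}-\frac{n+1+m}2\,u,\\
 N_k(u)&=\frac12-\frac{n-m}{2(k-1)}-\frac{m+1}2\,u,\qquad
 C_m(u)=\frac m2\Bigl(\frac1{n+1}-u\Bigr),
\end{aligned}
\]
and, when $n\ge3$,
\[
\begin{gathered}
 v_k=\min\Bigl\{\frac{2(n+3)}{n+1},\frac{2k}{k-1}\Bigr\},\qquad
 s_0=\max\Bigl\{2,\frac{8m}{n-1+2m}\Bigr\},\\
 \frac1{s_k}=\max\Bigl\{\frac1{v_k},\ \frac1{r_k}+\frac{1-v_k/r_k}{s_0}\Bigr\}.
\end{gathered}
\]

\begin{theorem}[Wang; {\cite[Theorem 1.1]{Wang}}]\label{thm:main}
Let $n\ge2$, $0\le m\le n-1$, $3\le k\le n+1$, and $\varepsilon>0$. The inequality
\begin{equation}\label{eq:full}
 \norm{Ef}{L^p(B_R,H)}\lesssim_{n,m,p,k,\varepsilon}
 C_H^{1/p}R^{\beta+\varepsilon}\norm f2
\end{equation}
is valid for all $R\ge1$, all $B_R$, all $f$, and all $H$ satisfying \eqref{eq:weight}, with any of the following exponents.

\textup{(i)} If $2\le p\le q$,
\[
 \beta=\max\{A_k(u),N_k(u),C_m(u)\}.
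\]

\textup{(ii)} If $2\le p\le r_k$ and $p<\infty$,
\[
 \beta=\max\Bigl\{N_k(u),\ \frac{n+1+\min\{m,k\}}2
       \Bigl(\frac1p-\frac1{\bar p_k}\Bigr)_+,\ 0\Bigr\}.
\]

\textup{(iii)} If $n\ge3$ and $2\le p\le\min\{3,r_k\}$,
\[
 \beta=\max\Bigl\{N_k(u),\ \Bigl(\frac k{2p}-\frac{k-1}4\Bigr)_+
       +\frac m2\Bigl(\frac1p-\frac1{s_k}\Bigr)_+,\ 0\Bigr\}.
\]
If $p\ge q$, then \eqref{eq:full} is valid with $\beta=\varepsilon=0$.
\end{theorem}

The interpolation described above gives the following bound. Set
\[
 u_*=\min\Bigl\{\frac{n-m}{n^2(n+1)},\frac1{(n+1)^2}\Bigr\},
\]
and note that $0<u_*<\bar u_k$.

\begin{theorem}\label{thm:chord}
Let $n,m,k$ be as in Theorem~\ref{thm:main}, let $2\le p<\infty$, and let $0\le t\le\min\{u,u_*\}$. Then \eqref{eq:full} holds with
\[
 \beta=\max\Bigl\{N_k(u),\ A_{n+1}(t)\,\frac{(\bar u_k-u)_+}{\bar u_k-t}\Bigr\}.
\]
\end{theorem}

\subsection{A consequence}
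The next estimate is proved for $p\ge21/8$ in \cite[Corollary~1.4]{Wang}. The lightplank example of \cite[Section~7.1]{Wang} shows that its exponent cannot be lowered.

\begin{corollary}[A larger sharp range in $\R^4$]\label{cor:R4}
If $n=3$ and $m=2$, then \eqref{eq:full} holds with $\beta=(\frac3{2p}-\frac12)_+$ for $120/47\le p<\infty$.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:prelim} states the quoted theorems. Section~\ref{sec:exponents} defines a linear and a broad exponent and states two propositions about them, which yield part~(i). These propositions are proved in Sections~\ref{sec:narrow} and~\ref{sec:broad}. Section~\ref{sec:optimization} deduces the remaining assertions by convexity.

\subsection{Conventions}
The parameter $K$ is a large constant, independent of $R$. Implicit constants may depend on $n,m,k,p$. They depend on $K$ only when we write $\lesssim_K$ or $O_K(1)$. The letter $B$ alone denotes a cube of side $K^2$ in a fixed lattice tiling of $\R^{n+1}$. All estimates are uniform in the center of $B_R$, so they extend by covering to balls of radius $O(R)$.

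Put $\omega(z)=(1+|z|)^{-n-2}$. Fix a Schwartz function $\phi$ with $|\phi|\ge1$ on $[-1,1]^{n+1}$ and $\supp\widehat\phi\subset B(0,1/10)$. If $U$ is a ball of radius $\ell$ or a cube of side $\ell$, with center $z_U$, we write $\phi_U(z)=\phi((z-z_U)/\ell)$. The Fourier transform is normalized by $F(z)=\int e^{iz\cdot\zeta}\widehat F(\zeta)\dd\zeta$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Local averaging}
The Strichartz estimate \cite{Strichartz} and the trivial bound $|Ef|\lesssim\norm f2$ give
\begin{equation}\label{eq:strichartz}
 \norm{Ef}{L^p(\R^{n+1})}\lesssim\norm f2\qquad(q\le p\le\infty).
\end{equation}
We use two standard forms of the locally constant property. Let $\psi$ be the indicator function of $B(0,1/4)$, normalized to have integral one.

\begin{lemma}\label{lem:average}
\textup{(a)} For every $f$ there is $g$ with $\norm g2\le2\norm f2$ such that, for all $w\ge0$ and $1\le p<\infty$,
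\[
 \norm{Ef}{L^p(B_R,w)}\le\norm{Eg}{L^p(2B_R,\,w*\psi)}.
\]

\textup{(b)} For $s>0$ and $z\in B$,
\[
 \sup_B|Ef|^s\lesssim_{K,s}\int|Ef(z+v)|^s\omega(v)\dd v.
\]
\end{lemma}
\begin{proof}
(a) The function $\mu(\xi)=\int e^{-iz\cdot(\xi,|\xi|)}\psi(z)\dd z$ is real, and it is at least $\cos1>1/2$ for $|\xi|\le2$. With $g=f/\mu$ we have $Ef=Eg*\psi$. Now apply Jensen's inequality.

(b) The function $F(v)=\phi(v/K^2)Ef(z+v)$ has Fourier support in $B(0,3)$. Hence $\norm F\infty\lesssim_s\norm Fs$. For $s\ge1$ this is Bernstein's inequality, and for $s<1$ it follows from $\norm F\infty\lesssim\norm F1\le\norm F\infty^{1-s}\norm Fs^s$.
\end{proof}

\subsection{The multilinear refined Strichartz estimate}
Let $G(\xi)=2^{-1/2}(-\xi/|\xi|,1)$. Call $f_1,\ldots,f_k$ \emph{$\nu$-transverse} if $|G(\xi_1)\wedge\cdots\wedge G(\xi_k)|\ge\nu$ whenever $\xi_j\in\supp f_j$. The following result is \cite[Theorem~4.2]{HarrisRS}; see also \cite[Section~3]{DHL}.

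\begin{theorem}[Harris]\label{thm:harris}
Let $2\le k\le n+1$ and $\nu,\eta>0$, and let $f_1,\ldots,f_k$ be $\nu$-transverse. Let $Y\subset B_R$ be a union of $M$ lattice cubes $Q$ of side $R^{1/2}$. Suppose that, for each $j$, the numbers $\norm{Ef_j}{L^q(Q)}$ agree up to a factor of two. Then
\[
 \Bigl\|\prod_{j=1}^k|Ef_j|^{1/k}\Bigr\|_{L^q(Y)}
 \lesssim_{\nu,\eta}R^\eta M^{-\frac{k-1}{k(n+1)}}
 \prod_{j=1}^k\norm{f_j}2^{1/k}.
\]
\end{theorem}

\subsection{Broad norms}
Fix $3\le k\le n+1$. As in \cite{OW}, cover the annulus by boundedly overlapping sectors $\tau$ of angular width $K^{-1}$, and write $f=\sum_\tau f_\tau$ by a subordinate partition of unity. Then $\sum_\tau\norm{f_\tau}2^2\le\norm f2^2$. A \emph{plane} is a linear subspace of $\R^{n+1}$ of dimension $k-1$. A sector $\tau$ is \emph{near} a plane $V$ if $G(\xi)$ makes an angle at most $K^{-2}$ with $V$ for some $\xi\in\tau$. For an integer $J\ge1$, define
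\[
 \Br_{p,J}f(B)=\min_{V_1,\ldots,V_J}\ 
 \max_{\tau\text{ near no }V_i}\norm{Ef_\tau}{L^p(B)},
\]
where the $V_i$ are planes and an empty maximum is zero.

\begin{theorem}[Ou--Wang; {\cite[Theorem 3]{OW}}]\label{thm:OW}
Let $\bar p_k\le p<\infty$ and $\eta>0$. There is an integer $J$ such that, for all sufficiently large $K$ and all $R\ge1$,
\[
 \Bigl(\sum_{B\cap B_R\ne\varnothing}\Br_{p,J}f(B)^p\Bigr)^{1/p}
 \lesssim_{K,\eta}R^\eta\norm f2 .
\]
\end{theorem}
The parameters in \cite{OW} satisfy $J\lesssim K^\eta\lesssim R^{\eta^2}$. For a fixed large $K$ this excludes only bounded $R$, for which the estimate is trivial.

\subsection{Narrow decoupling}
The next theorem is a consequence of cone decoupling \cite{BD}. See \cite[Theorem~2.3]{HarrisDecay} for $k=n$ and \cite[Theorem~7.1]{GLMX} in general. When $k=3$, only $O(1)$ sectors are near a given plane, and the triangle inequality suffices.

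\begin{theorem}[Narrow decoupling]\label{thm:decoupling}
Let $\cT$ be a family of sectors near one plane. For $\tau\in\cT$, let $\widehat{F_\tau}$ be supported within distance $K^{-2}$ of $\{(\xi,|\xi|):\xi\in\tau\}$. Then, for every $\eta>0$,
\[
 \Bigl\|\sum_{\tau\in\cT}F_\tau\Bigr\|_{L^{r_k}(\R^{n+1})}
 \lesssim_\eta K^\eta
 \Bigl(\sum_{\tau\in\cT}\norm{F_\tau}{L^{r_k}(\R^{n+1})}^2\Bigr)^{1/2}.
\]
\end{theorem}

\section{The two exponents and the reduction to normalized weights}\label{sec:exponents}
\subsection{The linear and the broad exponent}
Let $\cH_R$ be the set of weights that satisfy \eqref{eq:weight} with $C_H=1$. Let $2\le p\le q$, that is, $0\le u\le\frac1{n+1}$. The \emph{linear exponent} $\beta_k(u)$ is the infimum of all $\beta\ge0$ such that
\begin{equation}\label{eq:linear}
 \Bigl(\int_{B_R}|Ef|^pH^{1-p/r_k}\Bigr)^{1/p}\lesssim_\beta R^\beta\norm f2
\end{equation}
for all $R\ge1$, all $f$, and all $H\in\cH_R$.

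The \emph{broad exponent} $b_k(u)$ is the infimum of all $b\ge0$ with the following property. There is an integer $J$ such that, for all sufficiently large $K$,
\begin{equation}\label{eq:broad}
 \Bigl(\sum_{B\cap B_R\ne\varnothing}H_B^{1-p/r_k}\Br_{p,J}f(B)^p\Bigr)^{1/p}
 \lesssim_{K,b}R^b\norm f2
\end{equation}
for all $R\ge1$, all $f$, and all $H\in\cH_R$ of the form $H=\sum_BH_B\mathbf1_B$.

\begin{proposition}\label{prop:narrow}
On $[0,\frac1{n+1}]$ we have $\beta_k\le\max\{N_k,b_k\}$.
\end{proposition}

\begin{proposition}\label{prop:broad}
On $[0,\frac1{n+1}]$ the following hold.

\textup{(a)} $b_k$ is convex.

\textup{(b)} $b_k(u)=0$ for $u\ge\bar u_k$.

\textup{(c)} $b_k\le\beta_{n+1}$.

\textup{(d)} $b_k\le\max\{A_k,C_m\}$.
\end{proposition}

\subsection{General weights and the unweighted endpoint}\label{subsec:reduction}
Let $H$ satisfy \eqref{eq:weight}. The case $\rho=1$ gives $H*\psi\lesssim C_H$, and convolution with $\psi$ preserves the ball condition. Thus $H*\psi\lesssim C_HH'$ for some $H'\in\cH_R$.

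For $p\ge q$, Lemma~\ref{lem:average}(a) and \eqref{eq:strichartz} now give \eqref{eq:full} with $\beta=\varepsilon=0$. All the exponents in Theorems~\ref{thm:main} and~\ref{thm:chord} are nonnegative, so \emph{from now on we assume $2\le p\le q$}.

Since $H'\le(H')^{1-p/r_k}$, the same lemma shows that \eqref{eq:full} holds with $\beta=\beta_k(u)$. By Proposition~\ref{prop:narrow},
\begin{equation}\label{eq:summary}
 \text{\eqref{eq:full} holds whenever }\beta\ge\max\{N_k(u),b_k(u)\}.
\end{equation}
Together with Proposition~\ref{prop:broad}(d), this proves Theorem~\ref{thm:main}(i).

\section{The narrow case}\label{sec:narrow}
\subsection{A Morrey class of weights}
Fix $k$ and $p$, write $r=r_k$, and define $1\le\kappa<\infty$ by $1/\kappa=1-p/r$. For a weight $w\ge0$, not necessarily bounded, put
\[
 [w]_R=\sup_{z\in\R^{n+1}}\ \sup_{K^2\le\rho\le K^2R^{1/2}}
 \Bigl(\rho^{-m}\int_{B(z,\rho)}w^\kappa\Bigr)^{1/\kappa}.
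\]
This norm is invariant under translations and rotations. It ignores how $w^\kappa$ is distributed inside a cube $B$, which is exactly the information that decoupling loses. Let $D(R)$ be the least constant such that
\[
 \norm{Ef}{L^p(B_R,w)}\le D(R)[w]_R^{1/p}\norm f2
\]
for all $f$, $w$, and $B_R$. The pointwise bound on $Ef$ gives
\begin{equation}\label{eq:trivial}
 D(R)\lesssim_KR^{(n+1)/p}.
\end{equation}

In the next two subsections, $R\ge K^2$ and $F_\tau=\phi_{B_R}Ef_\tau$. The Fourier support of $F_\tau$ lies within distance $1/(10R)$ of the part of the cone above $\tau$. Plancherel's theorem in $x$ gives
\begin{equation}\label{eq:energy}
 \norm{F_\tau}2\lesssim R^{1/2}\norm{f_\tau}2 .
\end{equation}

\subsection{Decoupling with a weight}
\begin{lemma}\label{lem:weighted-decoupling}
Let $[w]_R\le1$. For each $B$, let $\cT(B)$ be a family of sectors near one plane, which may depend on $B$. There are weights $w_\tau$ with $[w_\tau]_R\lesssim1$ such that, for every $\eta>0$,
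\[
 \Bigl(\sum_B\int_B\Bigl|\sum_{\tau\in\cT(B)}F_\tau\Bigr|^pw\Bigr)^{1/p}
 \lesssim_\eta K^\eta
 \Bigl(\sum_\tau\norm{F_\tau}{L^p(\R^{n+1},w_\tau)}^2\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
By H\"older's inequality, the integral over $B$ is at most
\[
 \norm w{L^\kappa(B)}\Bigl\|\sum_{\tau\in\cT(B)}\phi_BF_\tau\Bigr\|_r^p .
\]
Apply Theorem~\ref{thm:decoupling} and extend the resulting sum to all $\tau$. Since $p\ge2$, Minkowski's inequality bounds the left-hand side in the lemma by
\[
 C_\eta K^\eta\Bigl(\sum_\tau\Bigl(\sum_B
 \norm w{L^\kappa(B)}\norm{\phi_BF_\tau}r^p\Bigr)^{2/p}\Bigr)^{1/2}.
\]
Fix $\tau$. The exponents $\kappa$ and $r/p$ are conjugate, so there are functions $g_B\ge0$ on $\R^{n+1}$ with
\[
 \norm{g_B}\kappa=\norm w{L^\kappa(B)},\qquad
 \norm w{L^\kappa(B)}\norm{\phi_BF_\tau}r^p\le2\int|\phi_BF_\tau|^pg_B .
\]
Set $w_\tau=\sum_B|\phi_B|^pg_B$. The inner sum over $B$ is then at most $2\int|F_\tau|^pw_\tau$.

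It remains to bound $[w_\tau]_R$. For each lattice cube $B'$, the decay of $\phi$ gives
\[
 \norm{w_\tau}{L^\kappa(B')}\lesssim
 \sum_{\ell\in\mathbb Z^{n+1}}\omega(\ell)\norm w{L^\kappa(B'+K^2\ell)}.
\]
Let $K^2\le\rho\le K^2R^{1/2}$, and take the $\ell^\kappa$ norm over the cubes $B'$ that meet $B(z,\rho)$. Every translate of their union is covered by $O(1)$ balls of radius $\rho$. Hence $\norm{w_\tau}{L^\kappa(B(z,\rho))}\lesssim\rho^{m/\kappa}$.
\end{proof}

\subsection{Lorentz rescaling}
We first pass to a neighborhood of the cone by the usual slicing argument. This removes the ball $B_R$ from the estimate, so that the rescaling needs no spatial decomposition. Let $\Gamma=\{(\xi,|\xi|):1/2\le|\xi|\le C_0\}$, where $C_0$ is a large constant depending only on $n$.

\begin{lemma}\label{lem:thick}
Let $S\ge1$, and let $\widehat F\in L^2$ be supported within distance $1/(10S)$ of $\Gamma$. Then
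\[
 \norm F{L^p(\R^{n+1},w)}\lesssim D(S)[w]_S^{1/p}S^{-1/2}\norm F2 .
\]
\end{lemma}
\begin{proof}
Assume that $[w]_S=1$. Let $\widetilde E$ be the extension operator for the annulus $1/4\le|\xi|\le2C_0$. For every ball $U$ of radius $S$,
\begin{equation}\label{eq:annulus}
 \norm{\widetilde Eg}{L^p(U,w)}\lesssim D(S)\norm g2 .
\end{equation}
Indeed, we may assume that $g$ is supported in $a\le|\xi|\le2a$ with $a\sim1$. Then $\widetilde Eg(z)=a^nE[g(a\,\cdot)](az)$, the ball $aU$ is covered by $O(1)$ balls of radius $S$, and $[w(\cdot/a)]_S\lesssim1$.

Cover $\R^{n+1}$ by boundedly overlapping balls $U$ of radius $S$, and put $g_{U,h}(\xi)=\widehat{\phi_UF}(\xi,|\xi|+h)$. Fourier inversion gives
\[
 (\phi_UF)(x,t)=\int_{|h|\le1/S}e^{iht}\widetilde Eg_{U,h}(x,t)\dd h .
\]
By \eqref{eq:annulus}, the Cauchy--Schwarz inequality in $h$, and Plancherel's theorem,
\[
 \norm F{L^p(U,w)}\lesssim D(S)\int_{|h|\le1/S}\norm{g_{U,h}}2\dd h
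 \lesssim D(S)S^{-1/2}\norm{\phi_UF}2 .
\]
Take the $\ell^p$ norm in $U$, and use $p\ge2$ and $\sum_U|\phi_U|^2\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:rescaling}
If $[w]_R\lesssim1$, then
\[
 \norm{F_\tau}{L^p(\R^{n+1},w)}\lesssim K^{2N_k(u)}D(R/K^2)\norm{f_\tau}2 .
\]
\end{lemma}
\begin{proof}
Rotate so that $\tau$ is centered on the positive $\xi_1$-axis, and put $S=R/K^2$. Write frequencies as $(\xi_1,\xi',\lambda)$. Let $L$ be the linear map that multiplies $\lambda+\xi_1$, $\xi'$, and $\lambda-\xi_1$ by $1$, $K$, and $K^2$, respectively. It is symmetric, has norm $K^2$ and determinant $K^{n+1}$, and preserves the cone $(\lambda+\xi_1)(\lambda-\xi_1)=|\xi'|^2$. On the part of the cone above $\tau$,
\[
 1\le\lambda+\xi_1\le4,\qquad 0\le\lambda-\xi_1\lesssim K^{-2},
\]
so $L$ maps this part into $\Gamma$. Hence Lemma~\ref{lem:thick} applies to $F_\tau\circ L$.

Let $K^2\le\rho\le K^2S^{1/2}$. The ellipsoid $L(B(z,\rho))$ is covered by $O(K)$ balls of radius $K\rho$, and $K^2\le K\rho\le K^2R^{1/2}$. Therefore
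\[
 \int_{B(z,\rho)}(w\circ L)^\kappa\lesssim K^{-(n+1)}\cdot K\cdot(K\rho)^m
 =K^{m-n}\rho^m ,
\]
that is, $[w\circ L]_S^{1/p}\lesssim K^{(m-n)(1/p-1/r)}$. Also, $S^{-1/2}\norm{F_\tau\circ L}2\lesssim K^{-(n-1)/2}\norm{f_\tau}2$ by \eqref{eq:energy}. Changing variables and applying Lemma~\ref{lem:thick}, we obtain
\[
 \norm{F_\tau}{L^p(\R^{n+1},w)}\lesssim
 K^{\frac{n+1}p+(m-n)(\frac1p-\frac1r)-\frac{n-1}2}D(S)\norm{f_\tau}2 .
\]
Since $\frac1p=\frac12-u$ and $\frac1r=\frac12-\frac1{k-1}$, the exponent of $K$ equals $1-\frac{n-m}{k-1}-(m+1)u=2N_k(u)$.
\end{proof}

\subsection{Closing the induction}
\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
Let $\beta>\max\{N_k(u),b_k(u)\}$ and $\eta=\beta-N_k(u)$. Choose $J$ so that \eqref{eq:broad} holds with $b=\beta$ for all large $K$. We claim that
\begin{equation}\label{eq:recursion}
 D(R)\le C_KR^\beta+C_\eta JK^{2N_k(u)+\eta}D(R/K^2)\qquad(R\ge K^2),
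\end{equation}
where $C_\eta$ is independent of $K$.

By Lemma~\ref{lem:average}(a), it suffices to bound $\norm{Ef}{L^p(B_R,w)}$ when $\norm f2=1$ and $w=w_0*\psi$ with $[w_0]_R\le1$. Minkowski's inequality gives $[w]_R\le1$, and Jensen's inequality gives $\sup_Bw^\kappa\lesssim\int_{2B}w_0^\kappa$. Put $H_B=c_K\int_{2B}w_0^\kappa$. For $1\le\rho\le R^{1/2}$, the doubles of the cubes that meet $B(z,\rho)$ have bounded overlap and lie in a ball of radius $O(K^2\rho)$. Thus, if $c_K>0$ is small enough,
\begin{equation}\label{eq:majorant}
 \sum_BH_B\mathbf1_B\in\cH_R,\qquad \sup_Bw\lesssim_KH_B^{1-p/r}.
\end{equation}

For each $B$, choose planes $V_1,\ldots,V_J$ that attain $\Br_{p,J}f(B)$. Partition the sectors into families $\cT_0(B),\ldots,\cT_J(B)$, so that those in $\cT_0(B)$ are near none of these planes and those in $\cT_i(B)$ are near $V_i$ for $i\ge1$. Then
\[
 \norm{Ef}{L^p(B_R,w)}\le\sum_{i=0}^J
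 \Bigl(\sum_B\int_{B\cap B_R}\Bigl|\sum_{\tau\in\cT_i(B)}Ef_\tau\Bigr|^pw\Bigr)^{1/p}.
\]
There are $O_K(1)$ sectors, so the term $i=0$ is $O_K(R^\beta)$ by \eqref{eq:majorant} and \eqref{eq:broad}. In the other terms we may replace $Ef_\tau$ by $F_\tau$, because $|\phi_{B_R}|\ge1$ on $B_R$. By Lemmas~\ref{lem:weighted-decoupling} and~\ref{lem:rescaling} and the bound $\sum_\tau\norm{f_\tau}2^2\le1$, each of them is $\lesssim_\eta K^{2N_k(u)+\eta}D(R/K^2)$. This proves \eqref{eq:recursion}.

Now fix $K$ so large that also $C_\eta JK^{-\eta}\le1/2$. Since $2N_k(u)+\eta=2\beta-\eta$,
\[
 R^{-\beta}D(R)\le C_K+\tfrac12(R/K^2)^{-\beta}D(R/K^2).
\]
Iterating, and using \eqref{eq:trivial} for $1\le R\le K^2$, we get $D(R)\lesssim_KR^\beta$. If $H\in\cH_R$, then $[H^{1/\kappa}]_R\lesssim_K1$, so \eqref{eq:linear} follows.
\end{proof}

\section{The broad case}\label{sec:broad}
This section proves Proposition~\ref{prop:broad}.

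\subsection{Interpolation and the broad norm estimate}
Let $1/p=(1-\theta)/p_0+\theta/p_1$ with $p_0,p_1\in[2,q]$ and $0<\theta<1$. Following \cite[Lemma~4.2]{Guth}, we pool the minimizing planes for the two exponents and apply H\"older's inequality on $B$. This gives
\[
 \Br_{p,J_0+J_1}f(B)\le\Br_{p_0,J_0}f(B)^{1-\theta}\,\Br_{p_1,J_1}f(B)^\theta .
\]
The left-hand side of \eqref{eq:broad} is the $\ell^p$ norm of $H_B^{1/p-1/r_k}\Br_{p,J}f(B)$, and the exponent of $H_B$ is affine in $1/p$. H\"older's inequality for the sum over $B$ therefore proves~(a).

Part~(b) follows from Theorem~\ref{thm:OW}, since $H_B\le1$. For~(c), observe that
\[
 H_B^{1-p/r_k}\Br_{p,1}f(B)^p\le\sum_\tau\int_B|Ef_\tau|^pH^{1-p/r_{n+1}},
\]
because $H\le1$ and $r_k\ge r_{n+1}$. Sum over $B$, and apply \eqref{eq:linear} with $k=n+1$ to each $f_\tau$.

\subsection{Application of the refined Strichartz estimate}\label{subsec:broad-strichartz}
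We prove (d) with $J=1$. We may assume that $\norm f2=1$ and that $R$ is large in terms of $K$. Let $\nu=\frac12(\sin K^{-2})^{k-1}$. Cut each $f_\tau$, by indicator functions, into $O_K(1)$ \emph{pieces}, so that $G$ varies by at most $\nu/k$ on the support of each piece.

Fix $B$ with $\Br_{p,1}f(B)>0$. For each $\tau$ with $f_\tau\ne0$, take a piece $g_\tau$ that maximizes $\sup_B|Eg_\tau|$ and a vector $e_\tau\in G(\supp g_\tau)$. For every plane there is a sector $\tau$, not near it, with $\norm{Ef_\tau}{L^p(B)}\ge\Br_{p,1}f(B)$. Choose $\tau_1,\ldots,\tau_k$ successively in this way, using at step $j$ a plane that contains $e_{\tau_1},\ldots,e_{\tau_{j-1}}$. Then $|e_{\tau_1}\wedge\cdots\wedge e_{\tau_k}|\ge2\nu$, so the pieces $g_{\tau_j}$ are $\nu$-transverse. Thus, for every $B$,
\[
 \Br_{p,1}f(B)^p\lesssim_K\sum_{(f_1,\ldots,f_k)}\ \prod_{j=1}^k\sup_B|Ef_j|^{p/k},
\]
where the sum runs over all the $O_K(1)$ $\nu$-transverse tuples of pieces. Applying Lemma~\ref{lem:average}(b) to each factor and averaging over $z\in B$ gives
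\[
 \prod_j\sup_B|Ef_j|^{p/k}\lesssim_K
 \int\Bigl(\int_B\prod_j|Ef_j(z+y_j)|^{p/k}\dd z\Bigr)\prod_j\omega(y_j)\dd y_j .
\]
Translating $Ef_j$ multiplies $f_j$ by a unimodular function. It therefore suffices to estimate $\int_{2B_R}\Pi^pH^{1-p/r_k}$, where $\Pi=\prod_j|Ef_j|^{1/k}$, uniformly over $\nu$-transverse tuples with $\norm{f_j}2\le1$.

Let $Q$ run over the $O(R^{(n+1)/2})$ lattice $R^{1/2}$-cubes that meet $2B_R$, and put $a_Q=\norm\Pi{L^q(Q)}$. Since $H^{1-p/r_k}\le H^{1-p/q}$ and $\int_QH\lesssim R^{m/2}$, H\"older's inequality on each $Q$ gives
\begin{equation}\label{eq:parent}
 \Bigl(\int_{2B_R}\Pi^pH^{1-p/r_k}\Bigr)^{1/p}
 \lesssim R^{C_m(u)}\Bigl(\sum_Qa_Q^p\Bigr)^{1/p}.
\end{equation}
The cubes with $a_Q\le R^{-n}$ contribute $O(1)$ to the sum. For the others, H\"older's inequality and \eqref{eq:strichartz} show that $a_Q$ and the norms $\norm{Ef_j}{L^q(Q)}$ are $\gtrsim R^{-nk}$ and $\lesssim1$. Sort these cubes into $O((\log R)^{k+1})$ classes, so that each class lies in a ball of radius $R$ and each of these $k+1$ quantities varies by at most a factor of two within a class. For a class of $M$ cubes, Theorem~\ref{thm:harris} gives
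\[
 \Bigl(\sum a_Q^p\Bigr)^{1/p}\sim M^{\frac1p-\frac1q}\Bigl(\sum a_Q^q\Bigr)^{1/q}
 \lesssim_{K,\eta}R^\eta M^{\frac1{k(n+1)}-u}
 \lesssim R^{\eta+(\frac1{2k}-\frac{n+1}2u)_+}.
\]
Insert this into \eqref{eq:parent}. Since $\frac1{2k}-\frac{n+1}2u=A_k(u)-C_m(u)$ and $\eta>0$ is arbitrary, (d) follows. \qed

\section{Optimization}\label{sec:optimization}
By \eqref{eq:summary}, it remains to compare the convex function $b_k$ with the stated exponents. We write $\bar u=\bar u_k$.

\subsection{The interpolated bound and part (ii)}
The differences
\[
 A_{n+1}-N_{n+1}=\frac{n-m}{2n(n+1)}-\frac n2u,\qquad
 A_{n+1}-C_m=\frac1{2(n+1)}-\frac{n+1}2u
\]
are nonnegative on $[0,u_*]$, as observed in \cite[Section~6.1]{Wang}. So Propositions~\ref{prop:narrow} and~\ref{prop:broad}(d) give $\beta_{n+1}\le A_{n+1}$ there. By Proposition~\ref{prop:broad}(c), for every $k$,
\begin{equation}\label{eq:small-u}
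 b_k\le A_{n+1}\quad\text{on }[0,u_*].
\end{equation}
Since $b_k$ is convex and vanishes from $\bar u$ on,
\begin{equation}\label{eq:chord}
 b_k(u)\le A_{n+1}(t)\,\frac{(\bar u-u)_+}{\bar u-t}
 \qquad(0\le t\le\min\{u,u_*\}).
\end{equation}
This proves Theorem~\ref{thm:chord}.

For $t=0$, the right-hand side of \eqref{eq:chord} is
\[
 \frac12\cdot\frac{(m+1)(n+k+1)}{n+1}\Bigl(\frac1p-\frac1{\bar p_k}\Bigr)_+ .
\]
The middle factor is at most $n+1+k$. It is also at most $2(m+1)\le n+1+m$. This proves Theorem~\ref{thm:main}(ii).

For $n=k=3$, $m=2$, and $t=u_*=1/36$, Theorem~\ref{thm:chord} gives the exponent $\max\{\frac14-\frac32u,\frac{21}{58}(1-7u)_+\}$. This equals $(\frac14-\frac32u)_+$ when $u\ge13/120$, which proves Corollary~\ref{cor:R4}.

\subsection{Part (iii)}
Let $n\ge3$. Since $\frac12-\frac1{v_k}=\min\{\frac1{n+3},\frac1{2k}\}$ lies in $[\bar u,\frac1{k-1})$, we have $\bar p_k\le v_k<r_k$. The second entry in the definition of $1/s_k$ is a convex combination of $1/v_k$ and $1/s_0$. Hence $s_k\ge\min\{\bar p_k,s_0\}$. Put
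\[
 d=2m-n+1,\qquad u_0=\min\Bigl\{\bar u,\frac12-\frac1{s_0}\Bigr\},\qquad
 T(u)=\frac14-\frac k2u+\frac m2(u_0-u)_+ .
\]
Thus $d\le m$, and $u_0=0$ if $d\le0$, whereas $u_0=\min\{\bar u,d/(8m)\}$ if $d>0$. The function $T$ is at most the middle entry in part~(iii), and $b_k$ vanishes from $\bar u$ on. It is therefore enough to prove the following lemma.

\begin{lemma}\label{lem:comparison}
On $[0,\bar u]$ we have $b_k\le\max\{N_k,T\}$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:AT}
 b_k\le A_{n+1}\le T\quad\text{on }[0,u_*].
\end{equation}
We have $A_{n+1}(0)=\frac14+\frac d{4(n+1)}$, and $A_{n+1}$ decreases at least as fast as $T$. In view of \eqref{eq:small-u}, we need only check that $2mu_0\ge d/(n+1)$. This is clear if $d\le0$. If $d>0$, it follows from $2m\bar u\ge m/(n+1)\ge d/(n+1)$ and $d/4\ge d/(n+1)$.

Also $b_k(\bar u)=0\le T(\bar u)$, since $\bar u\le1/(2k)$. If $u_0\in\{0,\bar u\}$, then $T$ is affine on $[0,\bar u]$, and the lemma follows from convexity. So assume that $0<u_0=d/(8m)<\bar u$. Then $m>1$, and hence
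\[
 u_*=\frac{n-m}{n^2(n+1)}=\frac{n+1-d}{2n^2(n+1)}.
\]

\emph{Case 1: $k=n+1$.} Here $b_k(u_*)\le A_{n+1}(u_*)=N_k(u_*)$ and
\[
 b_k(\bar u)=0\le\frac m{2n}-\frac{m+1}{4(n+1)}=N_k(\bar u).
\]
By convexity, $b_k\le N_k$ on $[u_*,\bar u]$. The interval $[0,u_*]$ is covered by \eqref{eq:AT}.

\emph{Case 2: $j:=n+1-k\ge1$.} The function $T$ is affine on either side of $u_0$, so it suffices to prove that $4b_k(u_0)\le4T(u_0)=1-2ku_0$. By \eqref{eq:AT} we may assume that $u_0>u_*$. For any $t\in[0,u_*]$, \eqref{eq:chord} gives
\[
 4b_k(u_0)\le(1+\delta)\Bigl(1-\frac{u_0}{\bar u}\Bigr),\qquad
 \delta=\frac{4A_{n+1}(t)}{1-t/\bar u}-1
 =\frac{\frac d{n+1}-(2m+j)t}{1-(n+k+1)t}.
\]
Since $1/\bar u=2k+j$, we need $\delta(1-u_0/\bar u)\le ju_0$. After multiplication by $8m$, this reads
\begin{equation}\label{eq:goal}
 \delta\,\bigl[2(n-1)(2-d)+jd\bigr]\le jd,
\end{equation}
where the bracket equals $8m(1-u_0/\bar u)>0$.

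If $d\ge2$, take $t=0$. Then $\delta=d/(n+1)\le1$ and the bracket is at most $jd$, so \eqref{eq:goal} holds.

If $0<d<2$, take $t=\frac1{2(n+1)(n+d)}$. This is at most $u_*$, because $(n+d)(n+1-d)\ge n^2$. As $2m+j\ge n+d$, the numerator of $\delta$ is at most $(d-\frac12)/(n+1)$. This settles $d\le\frac12$. If $d>\frac12$, then $n+k+1\le2(n+d)$, so the denominator of $\delta$ is at least $n/(n+1)$, and $\delta\le(d-\frac12)/n$. The bracket is at most $j[2(n-1)(2-d)+d]$. Hence the left-hand side of \eqref{eq:goal} is at most
\[
 \frac jn\Bigl[(n-1)(2d-1)(2-d)+d\bigl(d-\tfrac12\bigr)\Bigr]
 \le\frac jn\Bigl[nd-(2n-3)(d-1)^2\Bigr]\le jd .
\]
Here we used $(2d-1)(2-d)=d-2(d-1)^2$ and, for $d\le2$, $d(d-\frac12)\le d+(d-1)^2$.
\end{proof}

This proves part~(iii) and completes the proof of Theorem~\ref{thm:main}.

\end{document}
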